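\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\mathbf G}
\def\R{\mathbf R}

\begin{document}
\title{On topological complexity of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30; Secondary 20J06, 20F65, 20H20}

\begin{abstract}
We compute the topological complexity of three classes of linear groups up to passage to subgroups of finite index. For all arithmetic groups, for linear duality groups with finite solvable radical, and for irreducible subgroups of type $FP$ in right-angled Artin groups the answer is
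$$vTC(\pi)=2\vcd(\pi)-z(\pi),$$
where $z(\pi)$ is the rank of the virtual center. For twisted products of tori and graphs the center has to be replaced by the lattice fixed by two generic monodromies.
\end{abstract}

\maketitle

\section{Introduction}

Farber's {\em topological complexity} $TC(X)$~\cite{F} is one less than the smallest number of open sets that cover $X\times X$ and carry continuous sections of the end-point fibration $X^{[0,1]}\to X\times X$. For a discrete group one sets $TC(\pi)=TC(B\pi)$. This number lies between $\cd(\pi)$ and $2\cd(\pi)$. It also controls non-aspherical spaces, by Dranishnikov's inequality $TC(X)\le TC(\pi_1(X))+\dim X$~\cite{Dr1}.

\begin{question}[Farber]
Express $TC(\pi)$ through algebraic invariants of $\pi$.
\end{question}

Grant~\cite{G} proved that the center lowers the complexity:
\begin{equation}\label{grant}
TC(\pi)\le \cd\big((\pi\times\pi)/Z(\pi)\big),
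\end{equation}
where $Z(\pi)$ is embedded diagonally. The main lower bounds are of two kinds. Grant, Lupton and Oprea~\cite{GLO} showed that
\begin{equation}\label{glo}
TC(\pi)\ge\cd(H_1\times H_2)
\end{equation}
if $H_1\cap gH_2g^{-1}=1$ for all $g\in\pi$. Farber and Mescher~\cite{FM} found a bound that is strong when centralizers are small (see also~\cite{EFMO}). Exact values are known for right-angled Artin groups~\cite{CP}, hyperbolic groups~\cite{Dr2} and certain toral relatively hyperbolic groups~\cite{Li}. A general linear group has large centralizers, and it need not contain a suitable pair $H_1,H_2$.

Passing to a subgroup of finite index can change $TC$ in either direction. The Klein bottle has complexity $4$~\cite{CV}, while the torus has complexity $2$. The group $\Z^2*\Z$ has complexity $3$, while its subgroup $\Z^2*\Z^2*\Z$ has complexity $4$~\cite{CP}. For a group of finite virtual cohomological dimension we therefore define the {\em virtual topological complexity}
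$$
vTC(\pi)=\min_{\pi_0\subset\pi}\ \max_{\pi'\subset\pi_0}\ TC(\pi'),
$$
where $\pi_0$ and $\pi'$ run over torsion free subgroups of finite index. We denote by $z(\pi)$ the largest rank of the center of a subgroup of finite index.

In this paper we solve Farber's problem for $vTC$ in three classes of groups. First, we prove the formula
\begin{equation}\label{main}
vTC(\pi)=2\vcd(\pi)-z(\pi)
\end{equation}
for duality groups $\pi\subset GL_d(\mathbb C)$ under a condition on the radical of the Zariski closure (Theorem~\ref{linear}). It covers the arithmetic subgroups of all linear algebraic groups over $\mathbb Q$, and all duality groups in $GL_d(\mathbb C)$ with finite solvable radical.

Second, we show that some condition on the radical is necessary. For the twisted product of an $m$-torus and a graph with nonabelian fundamental group $F$ we prove that
$$
vTC(\Z^m\rtimes F)=2m+2-e,
$$
where $e$ is the rank of the lattice fixed by two generic monodromies (Theorem~\ref{torus}). This can be as small as $\cd+3$ for groups of arbitrarily large dimension with $z=1$.

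Third, we prove~\eqref{main} for all irreducible subgroups of type $FP$ in right-angled Artin groups (Theorem~\ref{raag}). Here we assume neither duality, nor convex cocompactness, nor finite presentability.

We use the description of $TC(\pi)$ from~\cite{FGLO}. The idea of discarding the simplices with large stabilizers comes from~\cite{FM} and~\cite{Dr2}, where those simplices are negligible because centralizers are cyclic. We deal with arbitrary centralizers by finding, for a subgroup of finite index, a cohomology class of small degree that vanishes on all such simplices. For duality groups it comes from the Frattini quotient of a congruence $p$-group. For subgroups of right-angled Artin groups it comes from two distant edges of a Bass--Serre tree.

We do not obtain a formula for $TC(\pi)$ itself, and the following case remains open.

\begin{question}
Is $vTC(\pi)=2\cd(\pi)$ for every group $\pi\subset GL_d(\mathbb C)$ of type $FP$ with trivial solvable radical?
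\end{question}

\section{Preliminaries}

The group $G=\pi\times\pi$ acts on the set $\pi$ by $(a,b)\omega=a\omega b^{-1}$. For a nonempty set $\Omega$ let $Y(\Omega)$ be the contractible simplicial set whose $q$-simplices are all tuples $(\omega_0,\dots,\omega_q)\in\Omega^{q+1}$. We write $Y=Y(\pi)$. For $\sigma=(\omega_0,\dots,\omega_q)$ let $H_\sigma\subset\pi$ be the subgroup generated by the elements $\omega_0^{-1}\omega_i$. The stabilizer of $\sigma$ is
$$
G_\sigma=\{(\omega_0b\omega_0^{-1},b)\mid b\in C_\pi(H_\sigma)\}\cong C_\pi(H_\sigma).
$$

The end-point fibration of $B\pi$ is equivalent to the covering of $BG$ with fiber $\pi$. This gives the following known description~\cite{FGLO},~\cite{JK}.

\begin{prop}\label{join}
$TC(\pi)\le l$ if and only if there is a $G$-map from $EG$ to the join of $l+1$ copies of $\pi$.
\end{prop}

If a subgroup of $G$ fixes a point of $\pi$, its fixed set in this join is $(l-1)$-connected. Hence $TC(\pi)\le l$ as soon as $EG$ maps equivariantly to a $G$-CW complex of dimension $\le l$ each of whose stabilizers fixes a point of $\pi$.

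We fix a field $k$; all modules are vector spaces over $k$. For a $G$-space $X$ we denote by $H^*_G(X;M)$ the cohomology of $X\times_GEG$. A class $u\in H^*(G;M)$ {\em vanishes on} $X$ if its pull-back to $H^*_G(X;M)$ is zero. Then all multiples of $u$ vanish on $X$. If $u$ and $u'$ vanish on two invariant open sets that cover $X$, then $uu'$ vanishes on $X$.

\begin{prop}\label{singular}
Let $S\subset Y$ be an invariant subcomplex such that $\cd(G_\sigma)\le e$ for all simplices $\sigma$ outside $S$. If a nonzero class $u\in H^m(G;M)$ vanishes on $S$, then $TC(\pi)\ge m-e$.
\end{prop}
\begin{proof}
Suppose that $TC(\pi)=l<m-e$. The join of $l+1$ copies of $\pi$ maps equivariantly to the skeleton $Y^{(l)}$. By Proposition~\ref{join} so does $EG$, and therefore $u$ does not vanish on $Y^{(l)}$.

On the other hand, $u$ comes from $H^m_G(Y,S;M)$. In the spectral sequence of the skeletal filtration, an orbit of $q$-simplices $\sigma$ contributes $H^{m-q}(G_\sigma;M)$ to $H^m_G(Y^{(l)},S^{(l)};M)$. These groups are zero, since $m-q>e$. Thus $u$ vanishes on $Y^{(l)}$, a contradiction.
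\end{proof}

We recall that $\pi$ is a {\em duality group} of dimension $n$ if it is of type $FP$ and $H^*(\pi;\Z\pi)$ is torsion free and concentrated in degree $n$. Then $\cd(\pi)=n$. This class is closed under extensions and under passing to subgroups of finite index. It contains the fundamental groups of closed aspherical manifolds and the finitely generated free groups~\cite{Bi},~\cite{Br}.

\begin{prop}\label{duality}
Let $\pi$ be a duality group of dimension $n$. Every nonzero class $u\in H^j(G;M)$ has a nonzero multiple of degree $2n$.
\end{prop}
\begin{proof}
Let $j<2n$ and let $I\subset kG$ be the augmentation ideal. The connecting homomorphism of the sequence
$$
0\to I\otimes M\to kG\otimes M\to M\to0
$$
is multiplication by the Berstein class in $H^1(G;I)$. The middle module is free. Since $G$ is of type $FP$ and $H^j(G;kG)=0$, its $j$-th cohomology is zero. So the product of $u$ with the Berstein class is nonzero. We repeat this until the degree is $2n$.
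\end{proof}

For a character $x\in H^1(\pi;\F_p)$ we set $\bar x=x\times1-1\times x\in H^1(G;\F_p)$.

\begin{thm}\label{criterion}
Let $\pi$ be a duality group of dimension $n$, and let $x_1,\dots,x_r\in H^1(\pi;\F_p)$, $r<p$, satisfy $\bar x_1\cdots\bar x_r\ne0$. Suppose that $\cd(C_\pi(H))\le e$ for every subgroup $H$ on which $x_1,\dots,x_r$ are linearly independent. Then
$$TC(\pi)\ge2n-e.$$
\end{thm}
\begin{proof}
Let $x=(x_1,\dots,x_r):\pi\to\F_p^r$. Let $S$ consist of the simplices $(\omega_0,\dots,\omega_q)$ for which the points $x(\omega_i)$ lie in a proper affine subspace. This is an invariant subcomplex. For $\sigma$ outside $S$ we have $x(H_\sigma)=\F_p^r$, so $\cd(G_\sigma)\le e$.

The invariant cocycle $(\omega_0,\omega_1)\mapsto x_j(\omega_1)-x_j(\omega_0)$ on $Y$ represents $\bar x_j$. The alternating sum of the products of these $r$ cocycles in all possible orders is the cocycle
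$$
(\omega_0,\dots,\omega_r)\mapsto\det\big(x(\omega_1)-x(\omega_0),\dots,x(\omega_r)-x(\omega_{r-1})\big).
$$
It is identically zero on $S$, and it represents $r!\,\bar x_1\cdots\bar x_r\neq0$. We apply Propositions~\ref{duality} and~\ref{singular}.
\end{proof}

Note that $\bar x_1\bar x_2\ne0$ for any two independent characters, since its component in $H^1\otimes H^1$ is $x_2\times x_1-x_1\times x_2$. Thus a duality group has $TC=2\cd$ whenever it has an epimorphism onto $\F_p^2$, $p$ odd, that is not onto on the centralizer of any nontrivial element.

\section{Linear duality groups}

Let $p$ be an odd prime. We call a finitely generated group $H$ {\em exterior} if $\bar u_1\cdots\bar u_r\neq0$ for a basis $u_1,\dots,u_r$ of $H^1(H;\F_p)$. The corresponding product is then nonzero for every linearly independent family.

\begin{prop}\label{exterior}
A polycyclic group $R$ of Hirsch length $h$ has an exterior subgroup $R_0$ of finite index with $\dim H^1(R_0;\F_p)=h$ and the following property. If a free group $F_2$ of rank $2$ acts on $R_0$ and the induced action on $H^1(R_0;\F_p)$ is trivial, then $R_0\rtimes F_2$ is exterior.
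\end{prop}
\begin{proof}
Let $L$ be a poly-$\Z$ group of length $h$ with characters $u_1,\dots,u_h$ such that $u_1\cdots u_h\ne0$. They form a basis of $H^1(L;\F_p)$, since $L$ has $h$ generators. Their product spans $H^h(L;\F_p)$. Let $s$ be an automorphism of $L$ that acts trivially on $H^1(L;\F_p)$. We extend the $u_i$ to $L\rtimes\langle s\rangle$ by $u_i(s)=0$, and let $x$ be the character with $x(L)=0$ and $x(s)=1$. The Wang sequence gives
\begin{equation}\label{wang}
u_1\cdots u_hx\ne0\quad\text{in } H^{h+1}(L\rtimes\langle s\rangle;\F_p).
\end{equation}

We now find a poly-$\Z$ subgroup $R_0$ of finite index with $u_1\cdots u_h\neq0$, by induction on $h$. We may assume that $R=R'\rtimes\langle s\rangle$. Let $R_0'\subset R'$ be given by induction. Some power $s^l$ normalizes $R_0'$ and acts trivially on $H^1(R'_0;\F_p)$. By~\eqref{wang} we can take $R_0=R_0'\rtimes\langle s^l\rangle$. Restriction to $R_0\times1$ shows that $R_0$ is exterior.

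Let $s,t$ be a basis of $F_2$, with dual characters $x,y$. We extend the $u_i$ by $u_i(s)=u_i(t)=0$. Then $u_1,\dots,u_h,x,y$ is a basis of $H^1(R_0\rtimes F_2;\F_p)$. The restriction of $\bar u_1\cdots\bar u_h\bar x\bar y$ to $(R_0\rtimes\langle s\rangle)\times\langle t\rangle$ equals $\pm(u_1\cdots u_hx)\times y$. It is nonzero by~\eqref{wang}.
\end{proof}

\begin{thm}\label{linear}
Let $\pi\subset GL_d(\mathbb C)$ be a duality group of dimension $n$, and let $\R$ be the connected solvable radical of its Zariski closure. Suppose that $\pi\cap\R$ is polycyclic and Zariski dense in $\R$. Then
$$vTC(\pi)=2n-z(\pi).$$
\end{thm}
\begin{proof}
The hypotheses pass to subgroups of finite index, so we may assume that the Zariski closure $\G$ of $\pi$ is connected. Then every subgroup $\pi'$ of finite index is dense in $\G$, and $Z(\pi')=\pi'\cap Z(\G)$. The identity component of $Z(\G)$ lies in $\R$. Hence $Z(\pi')$ is free abelian of finite rank $z=z(\pi)$.

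We begin with the upper bound. The group $\pi/Z(\pi)\subset\G/Z(\G)$ is finitely generated and linear. By Selberg's lemma, $\pi'/Z(\pi')$ is torsion free for all $\pi'$ of finite index in some fixed subgroup $\pi_0$ of finite index. A finitely generated unipotent subgroup of $\pi/Z(\pi)$ has a nilpotent preimage in $\pi$, so its Hirsch length is at most $n$. By the Alperin--Shalen theorem~\cite{AS}, such a uniform bound implies that a finitely generated linear group in characteristic zero has finite $\vcd$. Thus $\cd(\pi'/Z(\pi'))$ is finite. Cohomological dimension is additive in an extension with kernel $\Z^z$ and a quotient of finite dimension (\cite{Bi}, Theorem 5.5), so $\cd(\pi'/Z(\pi'))=n-z$. The group $(\pi'\times\pi')/Z(\pi')$ is an extension with kernel $\pi'$ and quotient $\pi'/Z(\pi')$. By~\eqref{grant}, $TC(\pi')\le2n-z$.

For the lower bound it suffices to find one subgroup $\pi'\subset\pi$ of finite index with $TC(\pi')\ge2n-z$, since the same argument applies to every subgroup of finite index.

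Let $\mathcal O\subset\mathbb C$ be a finitely generated ring with $\pi\subset GL_d(\mathcal O)$. We choose a maximal ideal $\mathfrak m$ with residue characteristic $p>n+2$. Let $\pi(j)$ be the kernel of $\pi\to GL_d(\mathcal O/\mathfrak m^j)$. The groups $\pi(1)/\pi(j)$ are finite $p$-groups, and $\bigcap_j\mathfrak m^j=0$.

We claim that $\pi(1)$ contains an exterior subgroup $H$ that is Zariski dense in $\G$ and has $\dim H^1(H;\F_p)\le n+2$. Let $R_0\subset\pi(1)\cap\R$ be given by Proposition~\ref{exterior}. It is dense in $\R$ and has Hirsch length $h\le n$. If $\G=\R$, we take $H=R_0$. Otherwise, the elements of $\pi(1)$ that normalize $R_0$ and act trivially on $H^1(R_0;\F_p)$ form a subgroup of finite index. Its image in the semisimple group $\G/\R$ is dense. By a theorem of Tits (\cite{T}, Theorem 3), a Zariski dense subgroup of a nontrivial connected semisimple group in characteristic zero contains a Zariski dense free subgroup of rank $2$. Let $s,t$ be lifts of its generators. Then $H=R_0\rtimes\langle s,t\rangle$ is as claimed.

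Let $h_1,\dots,h_l$ generate $H$, and consider the linear system
$$
h_iX=Xh_i,\qquad i=1,\dots,l,
$$
for a $d\times d$ matrix $X$. Since $H$ is dense, its solution space is the commutant of $\G$. We choose a nonzero minor of maximal size of this system, and $j$ such that this minor is not in $\mathfrak m^j$. We set
$$
\pi'=H\pi(j),\qquad Q=\pi'/\pi(j).
$$
Let $x_1,\dots,x_r$ be a basis of $\Hom(Q,\F_p)$, regarded as characters of $\pi'$. Since $H$ maps onto $Q$, they are independent on $H$. Hence $r<p$ and $\bar x_1\cdots\bar x_r\ne0$.

Suppose that $x_1,\dots,x_r$ are independent on a subgroup $H'\subset\pi'$. By the Burnside basis theorem, $H'$ maps onto the $p$-group $Q$. So $H'$ contains elements $h_i'\equiv h_i\bmod\mathfrak m^j$. The chosen minor remains nonzero for the system $h_i'X=Xh_i'$. Thus the dimension of the commutant of $H'$ is at most that of the commutant of $\G$. The first space contains the second, so they are equal. It follows that $C_{\pi'}(H')=Z(\pi')\cong\Z^z$. By Theorem~\ref{criterion}, $TC(\pi')\ge2n-z$.
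\end{proof}

\begin{cor}
If $\pi$ is an arithmetic subgroup of a linear algebraic group over $\mathbb Q$, then $vTC(\pi)=2\vcd(\pi)-z(\pi)$.
\end{cor}
\begin{proof}
We may assume that $\pi$ is torsion free and that its Zariski closure $\G$ is connected. Then $\pi$ is commensurable with $\G(\Z)$, and it is a duality group by Borel and Serre~\cite{BS}. Write $\G=\R\mathbf S$ with $\mathbf S$ a semisimple Levi subgroup defined over $\mathbb Q$. The isogeny $\R\rtimes\mathbf S\to\G$ takes arithmetic groups to arithmetic groups~\cite{Bo}. So $\R(\Z)\mathbf S(\Z)$ is dense in $\G$, and by a dimension count $\R(\Z)$ is dense in $\R$. Finally, a solvable group of integral matrices is polycyclic by Mal'cev's theorem.
\end{proof}

\begin{cor}
If a duality group $\pi\subset GL_d(\mathbb C)$ has no nontrivial solvable normal subgroups, then $vTC(\pi)=2\cd(\pi)$.
\end{cor}
\begin{proof}
Here $\pi\cap\R=1$, so $\pi$ embeds in the quotient of its Zariski closure by $\R$. This quotient has trivial radical, and its identity component has finite center. Thus Theorem~\ref{linear} applies with $z=0$.
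\end{proof}

\section{Twisted products of tori and graphs}

Let $\pi=N\rtimes F$, where $N\cong\Z^m$ and $F$ is a nonabelian free group of finite rank acting by $\rho:F\to GL(N)$. This is a linear duality group of dimension $m+1$. Let $F_0\subset F$ be the preimage of the identity component of the Zariski closure of $\rho(F)$. We set
$$
e=\min_{s,t\in F_0}\rk N^{s,t},
$$
where $N^{s,t}$ is the lattice of vectors fixed by $s$ and $t$. The condition $\rk N^{s,t}\le e$ is Zariski open. Hence the minimum is attained in every subgroup of finite index in $F_0$.

\begin{thm}\label{torus}
$vTC(N\rtimes F)=2m+2-e$.
\end{thm}
\begin{proof}
A subgroup of finite index in $N\rtimes F_0$ is again a semidirect product of this form, with the same $m$ and $e$, and with connected Zariski closure of the monodromy. So we assume that $F=F_0$. We show that $TC(\pi)\le2m+2-e$, and that the opposite inequality holds for some subgroup of finite index.

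Let $T$ be the Cayley tree of $F$ for a free basis. The group $G$ acts on $T\times T$ with all stabilizers equal to $N\times N$. It also acts affinely on $E=(N\times N)\otimes\mathbb R$. For a vertex $(g,g')$ of $T\times T$ we set
$$
D_{(g,g')}=\{(\rho(g)v,\rho(g')v)\mid v\in N\}.
$$
This subgroup of $G$ fixes the point $gg'^{-1}\in\pi$. For a cell $\sigma$ let $D_\sigma$ be the intersection of the groups of its vertices. It is a direct summand of $N\times N$. For a square with sides labeled by $s$ and $t$ we have $D_\sigma\cong N^{s,t}$. Hence $\rk D_\sigma\ge e$ for all cells.

Let $X$ be the quotient of $T\times T\times E$ in which the fiber over each point of an open cell $\sigma$ is divided by $D_\sigma\otimes\mathbb R$. The action of $G$ descends to $X$, with stabilizers $D_\sigma$. The space $X$ is built by attaching the pieces $\sigma\times\big(E/(D_\sigma\otimes\mathbb R)\big)$, which have dimension at most $2+2m-e$. After cellular approximation of the attaching maps we obtain a $G$-CW complex of dimension at most $2m+2-e$ with the same stabilizers. It receives a $G$-map from $T\times T\times E=EG$. By the remark after Proposition~\ref{join}, $TC(\pi)\le2m+2-e$.

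For the opposite inequality we may assume that $F$ acts trivially on $N/3N$. Let $F(j)$ be the kernel of the action on $N/3^jN$. Its index is a power of $3$. Choose $s,t\in F$ with $\rk N^{s,t}=e$. Using a nonzero minor as above, we find $j$ such that $\rk N^{s',t'}\le e$ for all $s'\in sF(j)$ and $t'\in tF(j)$. Changing $s$ and $t$ within these cosets, we may assume that they do not commute. Since $F$ is residually a $3$-group, there is a normal subgroup $F_1\subset F(j)$ of $3$-power index in $F$ that does not contain $[s,t]$. We set
$$
F'=\langle s,t\rangle F_1,\qquad Q=F'/F_1,\qquad\pi'=N\rtimes F'.
$$
The $3$-group $Q$ is nonabelian and has two generators. So $\Hom(Q,\F_3)$ has a basis $x_1,x_2$, and $\bar x_1\bar x_2\neq0$ on $\pi'\times\pi'$.

A subgroup $H\subset\pi'$ on which $x_1,x_2$ are independent maps onto $Q$. Its image in $F'$ is nonabelian and hence has trivial centralizer. Thus $C_{\pi'}(H)$ is the lattice of vectors of $N$ fixed by $H$. Its rank is at most $e$ by the choice of $j$. Theorem~\ref{criterion} gives $TC(\pi')\ge2(m+1)-e$.
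\end{proof}

\begin{ex}
Let $N=\Z^l\oplus\Z$, $l\ge2$, and let $F$ have basis $t_1,\dots,t_l$ acting by $t_i(v,c)=(v,c+v_i)$. Then $\cd(\pi)=l+2$ and $z(\pi)=1$. Every element acts as a transvection or trivially, so $e=l-1$. Therefore $vTC(\pi)=l+5$, whereas the right-hand side of~\eqref{main} is $2l+3$.
\end{ex}

\section{Subgroups of right-angled Artin groups}

Let $A$ be the right-angled Artin group of a finite graph $\Lambda$ with vertex set $V$. For $U\subset V$ we denote by $A_U$ the {\em standard} subgroup generated by $U$. It is a retract of $A$. Its conjugates are called {\em parabolic}. Let $\lk U$ be the set of vertices adjacent to all vertices of $U$, and let $U^+=U\cup\lk U$.

Unless stated otherwise, we assume that $|V|\ge2$ and that $\Lambda$ is not a join. Then $U^+\ne V$ for $\emptyset\ne U\ne V$. We call an element {\em loxodromic} if it lies in no proper parabolic subgroup, that is, if its cyclically reduced conjugates involve all generators. We use the following known facts.

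\begin{enumerate}
\item[(A1)] If $a\neq1$ is cyclically reduced and $W$ is the set of generators occurring in $a$, then $C_A(a)\subset A_{W^+}$. If $W=V$, then $C_A(a)$ is infinite cyclic and all its nontrivial elements are loxodromic~\cite{Se}.
\item[(A2)] For $U,W\subset V$ and $g\in A$ there are $P\subset U\cap W$ and $h\in A_W$ such that $A_W\cap gA_Ug^{-1}=hA_Ph^{-1}$~\cite{AM}.
\item[(A3)] The group $A$ is residually torsion free nilpotent~\cite{DK}. In particular, no nontrivial element is conjugate to its inverse.
\end{enumerate}
By (A1), the centralizer of a nontrivial non-loxodromic element lies in a proper parabolic subgroup. Applying the retraction onto $A_U$ we also obtain
\begin{equation}\label{retract}
a\in A_U\ \text{ and }\ g^{-1}ag\in A_U\quad\Longrightarrow\quad g\in C_A(a)A_U.
\end{equation}

Let $\Pi_l\subset A$ be the union of all products of $l$ proper standard subgroups.

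\begin{prop}\label{far}
For every loxodromic element $c$ there are a power $\gamma$ of $c$ and a normal subgroup $A_0\subset A$ of finite index such that $A_0\gamma\cap\Pi_3=\emptyset$.
\end{prop}
\begin{proof}
Write $c=uc_0u^{-1}$ with $c_0$ cyclically reduced. Then $u^{-1}\Pi_3u\subset\Pi_l$ for some $l$. So it suffices to separate a power of $c_0$ from $\Pi_l$ in a finite quotient of $A$.

We use the Magnus expansion $v\mapsto1+X_v$ in integral power series, where $X_v$ and $X_w$ commute when $v$ and $w$ are adjacent~\cite{DK}. Call a monomial {\em short} if it is a product of $l$ monomials each of which omits some variable. The expansions of elements of $\Pi_l$ contain only short monomials.

The complement of the graph $\Lambda$ is connected. We take in it a path $w_1,\dots,w_L$ consisting of $l$ consecutive disjoint segments, each of which visits all vertices. Write $c_0^L=v_1^{e_1}\cdots v_q^{e_q}$ with $q$ minimal, and let $\mu=X_{v_1}\cdots X_{v_q}$. No spelling of $\mu$ has two equal adjacent letters. Hence the coefficient of $\mu$ in the expansion of $c_0^L$ is $e_1\cdots e_q\ne0$.

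The reduced word $c_0^L$ contains $w_1,\dots,w_L$ as a subsequence, up to signs. Consecutive terms of this subsequence are distinct and do not commute. So it is present in every spelling of $\mu$. If a spelling is cut into $l$ pieces, one piece contains a whole segment. Thus $\mu$ is not short.

The coefficient of $\mu$, reduced modulo a prime that does not divide $e_1\cdots e_q$, is a function on a finite quotient of $A$. It vanishes on $\Pi_l$ but not at $c_0^L$.
\end{proof}

Let $K$ be the set of all cosets $gA_U$ with $U\ne V$, ordered by inclusion. We use the same letter for its order complex.

\begin{prop}\label{fixed}
If $H$ is contained in a proper parabolic subgroup, then the fixed set $K^H$ is contractible.
\end{prop}
\begin{proof}
Let $H=1$. Each coset in $K$ spans a contractible subcomplex of the universal cover of the Salvetti complex. Since $V$ is not a clique, each cube lies in a least such subcomplex. By Quillen's fiber lemma, $K$ is homotopy equivalent to this universal cover, which is contractible.

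Let $H\ne1$. After conjugation we may assume that $H\subset A_W$, with $|W|$ as small as possible. Suppose that $H$ fixes $Q=gA_U$. By (A2) and minimality, $W\subset U$ and $A_W\subset gA_Ug^{-1}$. We apply~\eqref{retract} and (A1) to the product of the generators in $W$, and obtain $g\in A_{W^+}A_U$. Thus $Q$ meets $A_{W^+}\in K^H$, and $Q\cap A_{W^+}\in K^H$. The inclusions $Q\supset Q\cap A_{W^+}\subset A_{W^+}$ define a contraction of $K^H$.
\end{proof}

For $v\in V$ let $T_v$ be the Bass--Serre tree of $A$ as an HNN extension with stable letter $v$. Its vertex set is $A/A_{V\setminus v}$, and its edge set is $\mathcal E=A/A_{\lk v}$. The edge $gA_{\lk v}$ joins $gA_{V\setminus v}$ to $gvA_{V\setminus v}$. The augmented chain complex of $T_v$ is an extension of $k$ by $k[\mathcal E]$ and defines a class $\tau\in H^1(A;k[\mathcal E])$. For a subgroup $\pi\subset A$ and an edge $\varepsilon$ we denote by
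$$
\tau_\varepsilon\in H^1(\pi;k[\pi\varepsilon])
$$
the component of $\tau$ on the orbit of $\varepsilon$.

\begin{prop}\label{walls}
Let $\pi\subset A$ and $\gamma\in A$ satisfy $\pi\gamma\cap\Pi_3=\emptyset$. Let $\varepsilon=A_{\lk v}$ and $w=\tau_\varepsilon\times\tau_{\gamma\varepsilon}$. If $w$ has a nonzero multiple $u$ of degree $m>\max\{2,\cd(\pi)\}$ in the cohomology of $G=\pi\times\pi$, then $TC(\pi)\ge m$.
\end{prop}
\begin{proof}
Let $S\subset Y$ consist of all simplices with nontrivial stabilizer. By Proposition~\ref{singular} it suffices to show that $u$ vanishes on $S$. Let $\Omega$ be the set of nontrivial non-loxodromic elements of $\pi$. Let $S_1\subset S$ consist of the simplices fixed by some element of $\Omega\times\Omega$, and let $S_0$ be the set of vertices of $Y$.

We first split $K$ into two parts. To a coset $Q=gA_U$ we assign a subtree $T_Q\subset T_v$. If $v\notin U$, it is the vertex $gA_{V\setminus v}$. If $v\in U$, it is the union of the edges $hA_{\lk v}$, $h\in Q$. This assignment is equivariant and monotone. No $T_Q$ contains both an edge $a\varepsilon$ and an edge $a'\gamma\varepsilon$ with $a,a'\in\pi$, since otherwise
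$$
a^{-1}a'\gamma\in A_{\lk v}A_UA_{\lk v}\subset\Pi_3.
$$
Let $K_1$ and $K_2$ be spanned by the cosets $Q$ for which $T_Q$ has no edge of $\pi\varepsilon$ and no edge of $\pi\gamma\varepsilon$, respectively. By monotonicity, $K=K_1\cup K_2$.

Let $\mathcal V$ be the set of components of $T_v$ with the open edges of $\pi\varepsilon$ removed. The class $\tau_\varepsilon$ is the class of the extension
$$
0\to k[\pi\varepsilon]\to k[\mathcal V]\to k\to0,
$$
so it vanishes on the $\pi$-set $\mathcal V$. Sending $Q$ to the component containing $T_Q$ defines a $\pi$-map $K_1\to\mathcal V$. Hence $\tau_\varepsilon$ vanishes on $K_1$, and also on its open star $O_1$, which retracts to $K_1$ equivariantly. Similarly, $\tau_{\gamma\varepsilon}$ vanishes on the open star $O_2$ of $K_2$.

Next we show that $w$ vanishes on $S_1$. Let $\pi$ act on $Y(\Omega)$ by conjugation. The stabilizer of each simplex centralizes an element of $\Omega$, so it lies in a proper parabolic subgroup. By Proposition~\ref{fixed} and induction on skeleta there is a $\pi$-map $f:Y(\Omega)\to K$.

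Let $B\subset Y(\Omega\times\Omega)$ consist of the tuples $(h_0,\dots,h_q)$ that have a common fixed point in $\pi$. Consider the bisimplicial set of pairs formed by a simplex $\sigma$ of $Y$ and a tuple of elements of $\Omega\times\Omega$ that fix $\sigma$. Its projections to $S_1$ and to $B$ are $G$-maps with contractible fibers. Hence they are homotopy equivalences, and it suffices to show that $w$ vanishes on $B$.

Let $p_1,p_2:B\to Y(\Omega)$ be the coordinate projections. On a simplex with common fixed point $\omega$ we have $p_1=\omega\cdot p_2$. Thus the points $fp_1(b)$ and $fp_2(b)$ lie in the same $\pi$-orbit for every $b\in B$. Therefore the invariant open sets
$$
(fp_1)^{-1}(O_1)\qquad\text{and}\qquad(fp_2)^{-1}(O_2)
$$
cover $B$. The class $\tau_\varepsilon\times1$ vanishes on the first, and $1\times\tau_{\gamma\varepsilon}$ vanishes on the second. So $w$ vanishes on $B$.

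It follows that $u$ vanishes on $S_0\cup S_1$. Indeed, if $\Omega\ne\emptyset$, then $S_0\subset S_1$. If $\Omega=\emptyset$, then $S_1=\emptyset$, and $H^m_G(S_0)=H^m(\pi)=0$ with any coefficients.

It remains to consider a simplex $\sigma=(\omega_0,\dots,\omega_q)$ of $S$ outside $S_0\cup S_1$. The group $H_\sigma$ is nontrivial and commutes with a loxodromic element. By (A1), $\sigma$ lies in $Y(\omega_0C)$ for a unique maximal cyclic subgroup $C\subset\pi$, and $C$ is generated by a loxodromic element. No nonconstant simplex of $Y(\omega_0C)$ lies in $S_1$. By (A3), $C$ is its own normalizer. So the stabilizer of the coset $\omega_0C$ in $G$ is
$$
J=\omega_0C\omega_0^{-1}\times C\cong\Z^2,
$$
and it acts transitively on this coset with stabilizer $\Z$. Thus $H^m_G(S,S_0\cup S_1)$ is a product of groups of the form $H^m_J(Y(\omega_0C),\omega_0C)$. Each of them sits in an exact sequence between $H^{m-1}(\Z)$ and $H^m(\Z^2)$, so it is zero for $m>2$. Hence $u$ vanishes on $S$.
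\end{proof}

We write $\hd_k(H)$ for the largest $q$ such that $H_q(H;M)\ne0$ for some $kH$-module $M$. If $\hd_k(H)\le q$, then the functor $H_q(H;-)$ is left exact. The transfer to a subgroup of finite index is induced by the embedding of $M$ into the coinduced module, so it is then injective in degree $q$.

\begin{prop}\label{loxodromic}
Let $\pi\subset A$ be a noncyclic group of type $FP$ that contains a loxodromic element. Then $vTC(\pi)=2\cd(\pi)$.
\end{prop}
\begin{proof}
Let $n=\cd(\pi)$. The hypotheses pass to subgroups of finite index and to conjugates in $A$. So it suffices to find one subgroup $\pi'$ of finite index with $TC(\pi')\ge2n$. If $n=1$, then $\pi$ is free nonabelian by Stallings' theorem, and $TC(\pi)=2$. Let $n\ge2$.

The module $H^n(\pi;\Z\pi)$ is nonzero and finitely generated, so it has a simple quotient. This quotient is a vector space over a prime field $k$. Then $H^n(\pi;k\pi)=H^n(\pi;\Z\pi)\otimes k\ne0$. Its dual is $H_n(\pi;M)$ with $M=\Hom_k(k\pi,k)$. Thus $\hd_k(\pi)=n$. We consider two cases.

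Suppose that $\hd_k(\pi\cap P)=n$ for some proper parabolic subgroup $P$. After conjugation, $P=A_U$. We take $\gamma\in\pi$ and $A_0$ from Proposition~\ref{far}, and set
$$
\pi'=\pi\cap A_0,\qquad H_1=\pi'\cap A_U,\qquad H_2=\gamma H_1\gamma^{-1}\subset\pi'.
$$
Let $g\in\pi'\gamma$, and suppose that $A_U\cap gA_Ug^{-1}$ contains an element $a\ne1$. It is conjugate in $A_U$ to a cyclically reduced element involving a set of generators $W\subset U$. By~\eqref{retract} and (A1), $g\in A_UA_{W^+}A_U\subset\Pi_3$, which is impossible. Thus $H_1$ meets all $\pi'$-conjugates of $H_2$ trivially. Both groups have $\hd_k=n$, by the transfer. By~\eqref{glo} and the K\"unneth formula, $TC(\pi')\ge2n$.

Now suppose that $\hd_k(\pi\cap P)<n$ for all proper parabolic subgroups $P$. Fix $v\in V$ and a nonzero class $\zeta\in H_n(\pi;M)$. The vertex stabilizers of $\pi$ in $T_v$ have no homology in degree $n$. Hence the connecting homomorphism
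$$
\tau\cap\,:H_n(\pi;M)\to H_{n-1}(\pi;k[\mathcal E]\otimes M)
$$
is injective. So the component of $\tau\cap\zeta$ on some $\pi$-orbit of edges is nonzero. After conjugation, this is the orbit of $\varepsilon=A_{\lk v}$. We take $\gamma\in\pi$ and $A_0$ from Proposition~\ref{far} and set $\pi'=\pi\cap A_0$. Let $\zeta'\in H_n(\pi';M)$ be the transfer of $\zeta$. From now on the classes $\tau_\eta$ refer to the group $\pi'$.

Let $\eta\in\pi\varepsilon$ be any edge. By Shapiro's lemma, the above component of $\tau\cap\zeta$ is a nonzero class $\theta\in H_{n-1}(\pi_\eta;M)$, where $\pi_\eta$ is the stabilizer of $\eta$. By the double coset formula, $\tau_\eta\cap\zeta'$ is the transfer of $\theta$ to $\pi'\cap\pi_\eta$. It is nonzero, since $\hd_k(\pi_\eta)\le n-1$. We apply this to $\eta=\varepsilon$ and $\eta=\gamma\varepsilon$. By the K\"unneth formula, $w=\tau_\varepsilon\times\tau_{\gamma\varepsilon}$ satisfies
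$$
w\cap(\zeta'\times\zeta')\ne0.
$$
Over a field, cohomology with dual coefficients is dual to homology. So some class $x$ of degree $2n-2$ pairs nontrivially with this homology class. Then $xw$ is a nonzero class of degree $2n$. By Proposition~\ref{walls}, $TC(\pi')\ge2n$.
\end{proof}

We call a group {\em irreducible} if it is not cyclic and any two of its nontrivial normal subgroups intersect nontrivially.

\begin{thm}\label{raag}
Let $\pi$ be an irreducible group of type $FP$ that embeds in the right-angled Artin group of an arbitrary finite graph. Then
$$vTC(\pi)=2\cd(\pi).$$
\end{thm}
\begin{proof}
We choose an embedding $\pi\subset A$ with $|V|$ minimal. Then $|V|\ge2$, and $\pi$ lies in no proper parabolic subgroup. If $\Lambda$ were a join, the kernels of the projections of $\pi$ to the two factors of $A$ would intersect trivially. Then one of these projections would be injective, contrary to minimality.

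The finitely generated group $\pi$ fixes no vertex of any tree $T_v$. By Serre's lemma, for each $v$ it contains an element that is hyperbolic on $T_v$. By a theorem of Clay and Uyanik (\cite{CU}, Theorem 5.1), a group that acts on finitely many trees, with a hyperbolic element on each, contains an element that is hyperbolic on all of them. Such an element is loxodromic. We conclude by Proposition~\ref{loxodromic}.
\end{proof}

\begin{ex}
Let $L$ be a finite acyclic flag complex with vertices $v_1,\dots,v_l$, $l\geq2$, whose $1$-skeleton is not a join. The Bestvina--Brady group $H_L$ is the kernel of the homomorphism $A\to\Z$ that sends every generator to $1$. It is of type $FP$ and has dimension $\dim L$, and it is finitely presented only when $L$ is simply connected~\cite{BB}. It is not cyclic, and it contains the loxodromic element $v_1\cdots v_{l-1}v_l^{1-l}$. By Proposition~\ref{loxodromic}, $vTC(H_L)=2\dim L$.
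\end{ex}

\end{document}
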